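\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sEnd}{\mathscr{E}nd}
\newcommand{\sHom}{\mathscr{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
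\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Certifying point counts on surfaces in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the zeta function of any surface of degree $d$ over $\F_q$, in an ambient space of fixed dimension, has a certificate that can be checked deterministically in time polynomial in both $d$ and $\log q$. In particular, counting the zeros of a trivariate polynomial over a finite field is in $\mathrm{NP}\cap\mathrm{coNP}$. This answers a question of Roy, Saxena and Venkatesh in dimensions one and two. The certificates are Azumaya algebras, which we show can be chosen of polynomial size. The primes they require come from the recent zero-free half-plane for Dedekind zeta functions.
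\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix an integer $N$. Let $X$ be a closed subscheme of $\A^N$ or $\PP^N$ over a finite field $\F_q$ of characteristic $p$, given by $s$ polynomials of degree $\leq d$. Its zeta function
$$
Z(X/\F_q,T):=\exp\Big(\sum_{j\geq 1}\#X(\F_{q^j})\frac{T^j}{j}\Big)
$$
is rational. Both the input and the zeta function can be written with a number of bits polynomial in $sd\log q$. No classical algorithm is known that passes from one to the other in polynomial time, even for plane curves. We show that for curves and surfaces the answer can be \emph{proved correct} in polynomial time.

A \emph{certifying algorithm} for a function is a nondeterministic algorithm in which every branch either aborts or returns the correct value (\emph{soundness}), and at least one branch does not abort (\emph{completeness}). The guesses made along a successful branch form a certificate, which anyone can check deterministically.

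\begin{theorem}\label{thm:intro}
There is a certifying algorithm that, on input $X$ as above with $\dim X\leq 2$, returns $Z(X/\F_q,T)$ in time polynomial in $s$, $d$ and $\log q$.
\end{theorem}

The scheme may be singular or reducible, the characteristic is arbitrary, and no lift to characteristic zero is assumed. The exponent depends only on $N$.

\begin{remark}
The theorem is proved as Theorem~\ref{thm:main}. The proof uses one very recent result: Dedekind zeta functions have no zeros with real part greater than $31/32$. This is due to Cureton and Thorner \cite{CT}, with an improved constant in \cite{Liu}, and both papers are at present preprints. It is used only in Lemma~\ref{lem:primes}, to bound the length of the shortest certificate. Any fixed zero-free half-plane would do, and so would the extended Riemann hypothesis. Soundness does not depend on it.
\end{remark}

The main geometric step is a concise representation of classes in the second \'etale cohomology group. It uses no analytic number theory. We call a variety \emph{nice} if it is smooth, projective and geometrically integral.

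\begin{theorem}\label{thm:introaz}
Let $X\subset\PP^5$ be a nice surface of degree $D$ over $\F_q$ and let $\ell\neq p$ be a prime. Let $\alpha\in\HH^2(X_{\overline{\F}_q},\mu_\ell)$ have nonzero image in the Brauer group. Over every finite extension $\F_Q$ whose Galois group fixes $\alpha$, and for which $\log Q$ exceeds a fixed polynomial in $D\ell$, the class $\alpha$ is represented by an Azumaya algebra of degree $\ell$ that can be written down with $\poly(D\ell)$ elements of $\F_Q$.
\end{theorem}

The precise statement is Theorem~\ref{thm:small}.

\subsection{Motivation}
Saxena and Venkatesh \cite{SV} count points on the reductions of a \emph{fixed} nice surface in time polynomial in $\log q$, as conjectured by Couveignes and Edixhoven \cite{CE}. Their running time is exponential in the degree, and they name this dependence as the first thing to improve. One should then ask whether the problem becomes $\mathrm{NP}$-hard when the degree varies. Roy, Saxena and Venkatesh put the matter as follows (we paraphrase \cite[\S1]{RSV}).

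\begin{question}[Certify]
For varieties in a fixed projective space, can the zeta function be verified, with the help of auxiliary data, in time polynomial in the degree and $\log q$? Is the verification of each of its cohomological factors in $\mathrm{NP}\cap\mathrm{coNP}$?
\end{question}

Theorem~\ref{thm:intro} answers both parts affirmatively for curves and surfaces. (The cohomological factors of a nice variety are separated by the absolute values of their roots.)

\subsection{Applications in computing}
The following consequence can be stated without any geometry.

\begin{corollary}
Given a finite field $\F_q$, a polynomial $f\in\F_q[x,y,z]$ in dense form and an integer $b$, deciding whether $f$ has at least $b$ zeros in $\F_q^3$ is in $\mathrm{NP}\cap\mathrm{coNP}$. Counting these zeros is therefore not $\mathrm{NP}$-hard under Turing reductions, and in particular not $\#\mathrm{P}$-hard, unless $\mathrm{NP}=\mathrm{coNP}$.
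\end{corollary}

Indeed, a certificate for the count proves either answer, and can replace any oracle call. The dense encoding matters, since counting points on sparsely given curves is $\#\mathrm{P}$-complete under randomised reductions \cite{GKS}.

\subsection{Prior work \& special cases}
In fixed genus, the algorithms of Schoof \cite{Schoof} and Pila \cite{Pila} are polynomial in $\log q$, and \cite{SV} treats a fixed surface. The $p$-adic algorithms of Lauder--Wan \cite{LW} and Harvey \cite{Harvey} are polynomial in the degree but exponential in $\log p$.

Less is known when the degree and the characteristic both vary. For curves, Kedlaya \cite{Ked} gave a quantum polynomial-time algorithm, and \cite{RSV} placed the problem in $\mathrm{AM}\cap\mathrm{coAM}$. The latter paper extends both results to the factor coming from $\HH^1$ of a nice variety that lifts to characteristic zero. For the factor coming from $\HH^2$ of a surface, we know of no earlier bound better than the trivial $\mathrm{P}^{\#\mathrm{P}}$. As far as we know, deterministic verification is new even for curves.

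On the geometric side, de Jong \cite{dJ} proved that a Brauer class of order $\ell$ on a surface over an algebraically closed field comes from an algebra of degree $\ell$. Lieblich \cite{Lie07,Lie08} proved this for unramified classes over finite fields. These results do not bound the size of the algebra. For certain complex surfaces, upper bounds for the least second Chern class are derived from Donaldson theory in \cite{BGJK}.

\subsection{Obstructions in the prior techniques}
The results for curves of large genus rest on the group $\mathrm{Jac}(C)(\F_q)$. Its elements are easy to write down and add, and its order is a value of the numerator of the zeta function. No group with these properties is known for $\HH^2$ of a surface.

The method of \cite{SV} works modulo small primes $\ell$ instead, and finds $\HH^2$ in the cohomology of a cover that trivialises the $\ell$-torsion along a pencil. That cover has degree exponential in the genus of the pencil. There is also a difficulty common to all methods that compute the whole of $\HH^2(X_{\overline{\F}_q},\mu_\ell)$: a class in this group may be defined only over an extension of $\F_q$ of exponential degree.

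\subsection{Proof ideas}
Let $P_2$ be the characteristic polynomial of Frobenius on $\HH^2$. We never determine $P_2$ modulo any prime. We only certify some of its roots in $\F_\ell$, with multiplicities. The corresponding classes are defined over an extension of degree at most $\ell(\ell-1)$. If an irreducible integer polynomial shares a root with $P_2$ modulo sufficiently many primes, then it divides $P_2$, by a resultant bound. The zero-free half-plane supplies enough small primes with such a root. Small primes with a root are used in a similar way by Koiran \cite{Koiran} and Kuperberg \cite{Kup}. Once we have a divisor of $P_2$, an Euler characteristic computation shows that nothing is missing.

To certify a root, we exhibit Azumaya algebras and show that their classes project to independent vectors in the relevant eigenspace. Independence is checked by restricting to curves and applying the Tate pairing. Big monodromy, used as in \cite{Hall,RSV,SV}, shows that the members of one Lefschetz pencil detect every class.

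The main work is to make the algebras small. Like Lieblich, we apply the Lang--Weil estimate to a Galois-stable component of a moduli space of twisted sheaves. His asymptotic irreducibility theorem does not say how large the second Chern class must be. We first show that a twisted sheaf of least discriminant is stable on every smooth curve in certain linear systems, which bounds that discriminant. We then show that polynomially many modifications at points carry all such sheaves into a single component. The individual techniques come from O'Grady \cite{OG}, Langer \cite{Langer} and Lieblich \cite{Lie07}; see also \cite[Chapter 9]{HL}. What is new is that they can be arranged to give polynomial bounds.

\subsection{Leitfaden}
Section~\ref{sec:prelim} contains the cohomological results. Section~\ref{sec:sub} explains how algebras are stored and tested. Section~\ref{sec:az} proves Theorem~\ref{thm:introaz}. The algorithms and the main theorem are in Section~\ref{sec:main}, and their running times in Section~\ref{sec:comp}. The appendices treat the recovery of the zeta function from point counts, primes of degree one, and smooth models.

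\section{Cohomological preliminaries}\label{sec:prelim}
This section identifies the part of the cohomology that we certify, and shows that it can be detected on curves.

\subsection{Notation and degree bounds}\label{subsec:not}
Write $k=\overline{\F}_q$. We denote base change to $k$ by a bar, and base change to $\F_Q$ by a subscript $Q$. The symbol $\poly(\cdot)$ stands for a suitable polynomial depending only on $N$. For a nice variety $X$, put
$$
P_i(X,T):=\det\big(T-F\mid \HH^i(\Xb,\Q_\ell)\big)\in\Z[T],\qquad \beta_i:=\deg P_i,
$$
where $F$ is the geometric Frobenius and $\ell\neq p$. These polynomials are monic, and the roots of $P_i$ have absolute value $q^{i/2}$ \cite{WeilI}. We use two standard bounds.
\begin{itemize}
\item[(B1)] If a closed subset of $\A^N$ or $\PP^N$ is defined in degree $\leq d$, then the sum of its compactly supported Betti numbers is at most $\poly(d)$ \cite{Katz}. (Over $k$, it can be defined by $N+1$ equations.)
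\item[(B2)] A nice $X\subset\PP^5$ of degree $\leq D$ is cut out as a scheme by forms of degree $\leq D$ \cite{Mum70}. Its Castelnuovo--Mumford regularity is therefore at most $\poly(D)$ \cite{CS}. So all sections of $\OO_X(j)$ are forms for $j\geq\poly(D)$, and $|\chi(\OO_X)|\leq\poly(D)$.
\end{itemize}
For a surface with hyperplane class $H$, adjunction also gives $|K_X\cdot H|\leq\poly(D)$.

\subsection{Cohomology over a finite field}
Let $X$ be nice of dimension $n\in\{1,2\}$. Let $\ell\neq p$ be a prime and let $Q=q^m\equiv1\bmod\ell$. The arithmetic Frobenius $\sigma$, which raises coefficients to the $q$-th power, acts on $\HH^i(X_Q,\mu_\ell)$ and $\HH^i(\Xb,\mu_\ell)$. Put $\Phi:=q\sigma^{-1}$. On $\HH^i(\Xb,\mu_\ell)\simeq\HH^i(\Xb,\F_\ell)$ it acts as $F$, and on $\HH^i(X_Q,\mu_\ell)$ it satisfies $\Phi^m=1$. For $a\in\F_\ell$, a subscript $a$ denotes the generalised $a$-eigenspace of $\Phi$. The projector onto $\HH^i(X_Q,\mu_\ell)_a$ is $\varepsilon_a(\Phi)$, where $\varepsilon_a\in\F_\ell[T]/(T^m-1)$ is the idempotent belonging to $a$.

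We shall avoid the eigenvalues that occur in neighbouring degrees. If $n=1$, put $\Psi(T):=T(T-1)$. If $n=2$, choose a smooth hypersurface section $C_0$ over $\F_q$, of genus $g$, and put
\begin{equation}\label{eqn:psi}
\Psi(T):=T\cdot P_1(C_0,T)\cdot q^{2g}P_1(C_0,T/q).
\end{equation}
In both cases $\Psi\in\Z[T]$ is coprime to $P_n(X,T)$ in $\Q[T]$, by the absolute values of the roots.

\begin{lemma}\label{lem:eigen}
Let $a\in\F_\ell$ satisfy $\Psi(a)\neq0$.
\begin{itemize}
\item[(i)] The dimension of $\HH^n(\Xb,\mu_\ell)_a$ is the multiplicity of $a$ as a root of $P_n$ modulo $\ell$.
\item[(ii)] The map $\HH^n(X_Q,\mu_\ell)_a\rightarrow\HH^n(\Xb,\mu_\ell)_a$ is injective. It is bijective if $\ell\geq\beta_n$ and $\ell(\ell-1)$ divides $m$.
\end{itemize}
\end{lemma}

\begin{proof}
If $n=1$, the $\Z_\ell$-cohomology is torsion free, which gives (i), and $\HH^0(\Xb,\F_\ell)_a=0$. Let $n=2$. By the weak Lefschetz theorem $\HH^1(\Xb,\F_\ell)$ embeds in $\HH^1(\overline{C}_0,\F_\ell)$, and $\HH^3(\Xb,\F_\ell)$ is its Poincar\'e dual. The eigenvalues of $F$ on both are thus roots of $\Psi$, so their $a$-parts vanish. Localise the sequences
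$$
0\rightarrow\HH^i(\Xb,\Z_\ell)/\ell\rightarrow\HH^i(\Xb,\F_\ell)\rightarrow\HH^{i+1}(\Xb,\Z_\ell)[\ell]\rightarrow0\qquad(i=1,2,3)
$$
at the ideal $(\ell,F-a)$. We find that the $a$-part of $\HH^2(\Xb,\Z_\ell)$ is torsion free, with reduction $\HH^2(\Xb,\F_\ell)_a$. This proves (i).

For (ii), take $a$-parts in the Hochschild--Serre sequence
$$
0\rightarrow\HH^{n-1}(\Xb,\mu_\ell)/(\sigma^m-1)\rightarrow\HH^n(X_Q,\mu_\ell)\rightarrow\HH^n(\Xb,\mu_\ell)^{\sigma^m}\rightarrow0.
$$
The left term disappears. On $\HH^n(\Xb,\mu_\ell)_a$ the operator $\sigma^{\ell-1}$ is unipotent. If this space has dimension at most $\ell$, then $\sigma^{\ell(\ell-1)}$ acts trivially on it.
\end{proof}

\subsection{Cohomology of a curve}\label{subsec:curve}
Let $C\subset\PP^5$ be a nice curve of genus $g$ over $\F_Q$, with $Q\equiv1\bmod\ell$. Call $f\in\F_Q(C)^*$ a \emph{Kummer function} if its divisor is divisible by $\ell$. Then $\HH^1(C,\mu_\ell)$ is the group of Kummer functions modulo $\ell$-th powers. Since $\Br(C)=0$, we also have $\HH^2(C,\mu_\ell)=\Pic(C)/\ell$. For a closed point $x$ with uniformiser $\varpi_x$, put
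\begin{equation}\label{eqn:tate}
\langle f,x\rangle:=\mathrm{Norm}_{\F_Q(x)/\F_Q}\big((f\varpi_x^{-v_x(f)})(x)\big)^{(Q-1)/\ell}\in\mu_\ell .
\end{equation}
This is the Artin symbol of $x$ in the unramified cover given by $f^{1/\ell}$. By class field theory \cite[Chapter VI]{Serre}, it extends to a perfect pairing
$$
\HH^1(C,\mu_\ell)\times\Pic(C)/\ell\longrightarrow\mu_\ell,
$$
which is a form of the Tate pairing. We identify $\mu_\ell(\F_Q)$ with $\F_\ell$ by choosing a generator.

Both groups have small representatives if $C$ has a rational point $x_0$. By Riemann--Roch, every class in $\Pic(C)/\ell$ has the form $\Delta-jx_0$, with $\Delta$ effective of degree $g$ and $0\leq j<\ell$. Likewise every class in $\HH^1(C,\mu_\ell)$ contains a function with divisor $\ell(\Delta-gx_0)$. By (B2), this function is a quotient of forms of degree $\poly(\ell\deg C)$.

\subsection{Cohomology of a Lefschetz pencil}\label{subsec:pencil}
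In this subsection, $X\subset\PP^5$ is a nice surface of degree $\leq D$, the characteristic is odd, and $\log q\geq\poly(D)$.

We use sections by cubic forms. By \cite[Expos\'e XVII, \S\S2, 3, 5]{SGA7}, a line transversal to the corresponding dual variety is a Lefschetz pencil, and the degree of the dual variety is bounded by a combination of Euler characteristics. By (B1) this degree is $\poly(D)$. Transversality is the nonvanishing of a discriminant of degree $\poly(D)$, so a Lefschetz pencil $(X_t)$ exists over $\F_q$.

Let $\pi:\widetilde{X}\rightarrow\PP^1$ be its total space, $g$ its genus and $\mathcal{Z}\subset\PP^1(k)$ its critical locus, and put $U=\PP^1\setminus\mathcal{Z}$. The Euler characteristic of $X$ is
\begin{equation}\label{eqn:euler}
e(X):=2-2\beta_1+\beta_2=4-4g+\#\mathcal{Z}-9\deg X.
\end{equation}
Thus $g$ and $\#\mathcal{Z}$ are at most $\poly(D)$, and $\mathcal{Z}$ is nonempty because $\beta_1\leq2g$. All fibres are geometrically irreducible. Indeed, a reducible fibre would be $C_1+C_2$ with $C_1\cdot C_2=1$. Then $C_i^2=3H\cdot C_i-1\geq2$ for both $i$, contradicting the Hodge index theorem.

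For $t\in U(\F_q)$, put $P_t:=P_1(X_t,T)/P_1(X,T)\in\Z[T]$. The next lemma is an effective form of Deligne's gcd theorem \cite[\S4.5]{WeilII}. Another version appears in \cite{RSV}.

\begin{lemma}\label{lem:gcd}
There are $t_0,\ldots,t_{2g}\in U(\F_q)$ such that the polynomials $P_{t_i}$ have no common complex root.
\end{lemma}

\begin{proof}
Since $\deg P_{t_0}\leq 2g$, it suffices to show that no number is a root of every $P_t$. Let $\mathcal{E}$ be the quotient of $\mathrm{R}^1\pi_*\Q_\ell|_U$ by $\HH^1(\Xb,\Q_\ell)$. We may assume that its rank $2\gamma$ is positive. It is tame and pure of weight one. By the hard Lefschetz theorem and \cite[5.10]{WeilI}, its geometric monodromy is Zariski dense in $\Sp_{2\gamma}$. Let $\theta_t\in\Sp_{2\gamma}$ be the Frobenius at $t$ divided by $\sqrt q$. A common root would give a complex number $z$ with $|z|=1$ and
$$
\sum_{i=0}^{2\gamma}(-z)^i\tr\big(\theta_t\mid\textstyle\bigwedge^i\mathcal{E}\big)=0\qquad\text{for all }t\in U(\F_q).
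$$
The primitive part $\mathcal{P}$ of $\bigwedge^\gamma\mathcal{E}$ is irreducible and self-dual. It occurs once in $\bigwedge^\gamma\mathcal{E}$, and in no other exterior power. Multiply the identity by $\tr(\theta_t\mid\mathcal{P})$ and sum over $t$. By the trace formula and \cite{WeilII}, the sum is $(-z)^\gamma q$ with an error of at most $16^g\,\#\mathcal{Z}\sqrt q$. This is nonzero, as $q$ is large.
\end{proof}

\begin{lemma}[Enough curves]\label{lem:tests}
There is a positive integer $R$, with $\log R\leq\poly(D\log q)$, that has the following property. Let $\ell\nmid R$ be a prime, and let $Q=q^m\equiv1\bmod\ell$ with $\log Q\geq\poly(D\ell)$. If $\xi\in\HH^2(X_Q,\mu_\ell)$ has nonzero image $\overline{\xi}\in\HH^2(\Xb,\mu_\ell)$, then $\xi|_{X_t}\neq0$ in $\Pic(X_t)/\ell$ for some $t\in U(\F_Q)$.
\end{lemma}

\begin{proof}
\emph{The monodromy.} By Lemma~\ref{lem:gcd}, for some integer $1\leq c\leq4g^2+1$ the polynomials $P_{t_0}$ and $\sum_{i\geq1}c^iP_{t_i}$ are coprime. Let $R$ be $6p$ times the absolute value of their resultant. For $\ell\nmid R$, the $P_t$ have no common factor modulo $\ell$.

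Let $V$ be the $\pi_1(U)$-module $\mathrm{R}^1\pi_*\mu_\ell|_U$. Let $I\subset V$ be the space of $\pi_1(\overline{U})$-invariants. By the Picard--Lefschetz formula, $W:=I^\perp$ is the span of the vanishing cycles. A geometrically trivial composition factor of $\mathcal{E}$ modulo $\ell$ would give a common factor of the $P_t$. Hence the geometrically trivial composition factors of $V$ have total dimension $\beta_1$. Both $V/W$ and $W\cap I$ are geometrically trivial, and $\dim V/W=\dim I\geq\beta_1$. So $W\cap I=0$ and $V=I\oplus W$.

The vanishing cycles are conjugate up to sign \cite[5.4]{WeilI}. A nonzero $\pi_1(\overline{U})$-stable subspace of $W$ pairs nontrivially with one of them, so it contains that one, and therefore all. Thus $\pi_1(\overline{U})$ acts on $W$ through an irreducible group generated by symplectic transvections. Over $\F_\ell$ with $\ell\geq5$, such a group is the whole of $\Sp(W)$ \cite{McL}.

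\emph{The cocycle.} Suppose that $\xi|_{X_t}=0$ for all $t\in U(\F_Q)$. The fibres are irreducible, so $\mathrm{R}^2\pi_*\mu_\ell$ is constant and $\xi$ has zero image in its global sections. The Leray spectral sequence then attaches to $\xi$ a class in $\HH^1(\PP^1_Q,\mathrm{R}^1\pi_*\mu_\ell)$. Let $\kappa\in\HH^1(U_Q,V)$ be its restriction. It vanishes at every $t\in U(\F_Q)$.

Its image $\overline{\kappa}\in\HH^1(\overline{U},V)$ is nonzero. Otherwise $\overline{\xi}$ vanishes on $\pi^{-1}(\overline{U})$, because $U$ is affine. The pullback of $\overline{\xi}$ to the total space is then a combination of classes of fibres, hence a multiple of the class of one fibre. Intersecting with an exceptional curve shows that the multiple is zero, so $\overline{\xi}=0$. Moreover, the $I$-component of $\overline{\kappa}$ comes from $\HH^1(\PP^1_k,I)=0$. So the $W$-component of $\overline\kappa$ is nonzero.

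\emph{The Frobenius element.} Since $Q\equiv1\bmod\ell$, the $W$-component of $\kappa$ defines a homomorphism $\pi_1(U_Q)\rightarrow\Gamma:=W\rtimes\Sp(W)$. The central element $-1$ shows that $\HH^1(\Sp(W),W)=0$. The image of $\pi_1(\overline{U})$ therefore contains a nonzero translation, and by irreducibility it is all of $\Gamma$. The corresponding cover is geometrically connected. It is tame, because its inertia groups are $\ell$-groups. So its genus and its number of points above $\mathcal{Z}$ are at most $\#\Gamma\cdot\#\mathcal{Z}\leq\ell^{\poly(D)}$. Apply the Weil bound to its twist by a nonzero translation. We obtain $t\in U(\F_Q)$ whose Frobenius is a nonzero translation. Then $\kappa$ does not vanish at $t$, a contradiction.
\end{proof}

\section{Essential subroutines}\label{sec:sub}
Here we describe how an Azumaya algebra is stored, and how its class is evaluated on a curve.

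\subsection{Elimination}\label{subsec:elim}
In a bounded number of variables, the following tasks take polynomial time, given the factorisation of univariate polynomials \cite{Chistov,CG,Dube}:
\begin{itemize}
\item testing ideal membership, and computing dimensions and Hilbert polynomials;
\item eliminating quantifiers over $k$;
\item finding irreducible components, testing them for geometric irreducibility, and solving zero-dimensional systems.
\end{itemize}
The output degrees are polynomial in the input degrees. A certifying algorithm can guess and check the factorisations, as well as irreducible polynomials defining field extensions. In particular, it can check that a variety is nice and that a pencil is Lefschetz.

Linear algebra over a function field in boundedly many variables also takes polynomial time, since the intermediate entries in Gaussian elimination are quotients of minors. On a nice curve, valuations and leading coefficients are read off from power series expansions. So we can recognise Kummer functions and evaluate (\ref{eqn:tate}).

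\subsection{Presenting an Azumaya algebra}\label{subsec:pres}
Let $X\subset\PP^5$ be a nice surface and put $r=\ell^2$. An Azumaya algebra $\mathcal{A}$ of degree $\ell$ is a locally free $\OO_X$-algebra of rank $r$ for which $\mathcal{A}\otimes\mathcal{A}^{\mathrm{op}}\rightarrow\sEnd(\mathcal{A})$ is an isomorphism. Equivalently, it is a $\mathrm{PGL}_\ell$-torsor. The boundary map for $\mu_\ell\rightarrow\mathrm{SL}_\ell\rightarrow\mathrm{PGL}_\ell$ gives a class $\cl(\mathcal{A})\in\HH^2(X,\mu_\ell)$. We choose the sign so that $\cl(\sEnd(E))$ is the class of $\det E$ for a vector bundle $E$ of rank $\ell$. The line bundle $\det\mathcal{A}$ is trivial.

\begin{definition}\label{def:pres}
A \emph{presentation of height $h$} consists of the following data, for $1\leq i,j\leq3$:
\begin{itemize}
\item a section $\delta_i$ of $\OO_X(rh)$, and an $r\times r$ matrix $g_{ij}$ of such sections;
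\item an $r\times r^2$ matrix $c_i$ of sections of $\OO_X((r+1)h)$;
\item a vector $u_i$ of $r$ sections of $\OO_X((r-1)h)$.
\end{itemize}
Write $X_i=\{\delta_i\neq0\}$. The data must satisfy two conditions.
\begin{itemize}
\item[(P1)] On $X_i$, the product $c_i/\delta_i$ makes $\mathcal{A}_i:=\OO(-h)^r$ an associative algebra with unit $u_i/\delta_i$. The map $g_{ij}/\delta_i:\mathcal{A}_j\rightarrow\mathcal{A}_i$ is multiplicative, and
$$
g_{ii}=\delta_i\cdot\mathrm{Id},\qquad g_{ij}g_{jl}=\delta_jg_{il},\qquad\det g_{ij}=\delta_i^{r-1}\delta_j .
$$
\item[(P2)] The $X_i$ cover $X$, and each $\mathcal{A}_i$ is Azumaya.
\end{itemize}
\end{definition}

With denominators cleared, (P1) is a system of equations of degree $\leq r$ in the data. The $\mathcal{A}_i$ glue to an Azumaya algebra $\mathcal{A}$. Applying $\sigma$ to the coefficients replaces $\cl(\mathcal{A})$ by $\sigma\cl(\mathcal{A})$.

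\begin{lemma}\label{lem:pres}
Take an Azumaya algebra $\mathcal{A}$ of degree $\ell$, a trivialisation of $\det\mathcal{A}$, and maps $s_1,s_2,s_3:\OO(-h)^r\rightarrow\mathcal{A}$ whose determinants have no common zero. Let $s_i^\dagger$ be the adjugate of $s_i$. Then
$$
\delta_i=\det s_i,\qquad g_{ij}=s_i^\dagger s_j,\qquad c_i(v\otimes w)=s_i^\dagger\big(s_i(v)s_i(w)\big),\qquad u_i=s_i^\dagger(1)
$$
is a presentation of $\mathcal{A}$, and every presentation arises in this way. Over $k$, such maps $s_i$ exist whenever $\mathcal{A}(h)$ is globally generated.
\end{lemma}

\begin{proof}
The first claim is Cramer's rule. Conversely, given a presentation, the maps $g_{ij}/\delta_i$ for varying $i$ glue to a map $s_j$ on all of $X$. The sections $(\det s_i)/\delta_i$ on $X_i$ glue to a trivialisation of $\det\mathcal{A}$. These recover the presentation.

For the last claim, choose $s_1$ invertible at some point. Then choose $s_2$ invertible at a point of each component of $\{\delta_1=0\}$, and $s_3$ invertible on the finite set $\{\delta_1=\delta_2=0\}$.
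\end{proof}

\subsection{Pairing}\label{subsec:pairing}
A nice curve $C\subset X_Q$ and a Kummer function $f$ on it define a linear form $\xi\mapsto\langle f,\xi|_C\rangle$ on $\HH^2(X_Q,\mu_\ell)$. Algorithm~\ref{algo:pair} evaluates this form.

\begin{algorithm}[ht]
\caption{\texttt{Testing an algebra on a curve}}\label{algo:pair}
\begin{itemize}
\item \textbf{Input:} A presentation of height $h$ of an algebra $\mathcal{A}$ on $X_Q$, a nice curve $C\subset X_Q$, and a Kummer function $f$ on $C$.
\item \textbf{Output:} The value $\langle f,\cl(\mathcal{A})|_C\rangle\in\F_\ell$.
\end{itemize}
\begin{algorithmic}[1]
\STATE Guess an element $e$ of the algebra $A=\mathcal{A}\otimes\F_Q(C)$.
\STATE Abort unless the left ideal $Ae$ has dimension $\ell$. Compute a basis $v_1,\ldots,v_\ell$ of it.
\STATE Compute the divisor $\Delta$ of the rational section $v_1\wedge\cdots\wedge v_\ell$ of $\bigwedge^\ell\mathcal{A}|_C$.
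\STATE Return $\langle f,\Delta\rangle$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pair}
Algorithm~\ref{algo:pair} is sound. If $C$ has a rational point, then it succeeds for some $e$ whose coordinates are quotients of forms of degree $\poly(h\ell\deg C)$.
\end{lemma}

\begin{proof}
Since $\Br(C)=0$, we have $\mathcal{A}|_C=E\otimes E^\vee$ for a vector bundle $E$. The subbundle with generic fibre $Ae$ is a left ideal of rank $\ell$, so it is $E\otimes L$ for a line subbundle $L\subset E^\vee$. The divisor $\Delta$ represents its determinant $\det E\otimes L^\ell$. This proves soundness.

Let $x_0$ be a rational point, $g$ the genus and $\mu$ the slope of $E$. By Riemann--Roch, $E(j_1x_0)$ and $E^\vee(j_2x_0)$ have nonzero sections for some $j_1\leq g-\mu$ and $j_2\leq g+\mu$. Their tensor product $e$ has rank one, and is a section of $\mathcal{A}|_C(2gx_0)$. Its coordinates in a chart meeting $C$ are $s_i^\dagger(e)/\delta_i$. Clear the pole with a power of a linear form through $x_0$, and apply (B2) to $C$.
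\end{proof}

\section{Small Azumaya algebras}\label{sec:az}
This section proves Theorem~\ref{thm:introaz}. Throughout, $X\subset\PP^5$ is a nice surface of degree $\leq D$, the prime $\ell$ differs from $p$, and $\alpha\in\HH^2(\Xb,\mu_\ell)$ has nonzero image in $\Br(\Xb)$. We work over $k$ until Section~\ref{subsec:descent}. The proof has three steps.
\begin{itemize}
\item Bound the least discriminant of an $\alpha$-twisted sheaf.
\item Find a distinguished component of the moduli space, for a somewhat larger discriminant.
\item Find a rational point on the variety of presentations lying above that component.
\end{itemize}

\subsection{Twisted sheaves}
Fix a $\mu_\ell$-gerbe on $\Xb$ of class $\alpha$, and consider twisted sheaves on it in the sense of \cite{Lie08}. Their ranks are divisible by $\ell$, so every torsion-free twisted sheaf $E$ of rank $\ell$ is stable. Its determinant is an ordinary line bundle. The algebras $\sEnd(E)$, for $E$ locally free of rank $\ell$ with trivial determinant, are exactly the Azumaya algebras of degree $\ell$ and class $\alpha$ \cite[\S3.1]{Lie08}. (If sign conventions require it, replace the gerbe by its inverse.) The \emph{discriminant} of $E$ is
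$$
\Delta(E):=c_1(E)^2-2\ell\,\mathrm{ch}_2(E)=\ell^2\chi(\OO_X)-\chi(E,E).
$$
It is unchanged on tensoring with a line bundle, and equals $c_2(\sEnd(E))$ if $E$ is locally free. Passing to a subsheaf of colength one raises it by $2\ell$.

We use the following known results. The subscript $0$ denotes the traceless part.

\begin{theorem}\label{thm:known}
Consider torsion-free twisted sheaves of rank $\ell$ with trivialised determinant.
\begin{itemize}
\item[(i)] Those of discriminant $\Delta$ form a $\mu_\ell$-gerbe over a projective scheme $M(\Delta)$.
\item[(ii)] $M(\Delta)$ is nonempty for some $\Delta$, and empty for all sufficiently negative $\Delta$.
\item[(iii)] Every component of $M(\Delta)$ through $E$ has dimension at least
$$
\dim\Ext^1(E,E)_0-\dim\Ext^2(E,E)_0=\Delta-(\ell^2-1)\chi(\OO_X).
$$
If $\Hom(E,E\otimes K_X)_0=0$, then $M(\Delta)$ is smooth at $E$.
\end{itemize}
\end{theorem}

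\begin{proof}
For (i) and (iii), see \cite{Lie07} and \cite[\S\S2, 3]{HS}; a summary is in \cite[\S3.2.3]{Lie08}. Nonemptiness is de Jong's theorem \cite{dJ}, with the determinant corrected by an elementary transformation along a smooth curve. The lower bound on $\Delta$ is due to Artin and de Jong; see \cite[Proposition 4.1]{CC}.
\end{proof}

Let $\Delta_0$ be the least $\Delta$ for which $M(\Delta)\neq\emptyset$. We call the sheaves in $M(\Delta_0)$ \emph{minimal}. They are locally free, since otherwise the double dual would have smaller discriminant.

\subsection{Minimal sheaves}
Let $\Gamma\in|j\ell H|$ be a smooth curve. Since $\alpha\cdot\Gamma=0$ in $\F_\ell$, the gerbe is trivial on $\Gamma$. After choosing a trivialisation, we regard twisted sheaves on $\Gamma$ as ordinary ones.

Let $E$ be minimal, so that $E|_\Gamma$ has degree zero. Let $T$ be a coherent quotient of $E|_\Gamma$ of rank $t$. Then $E':=\ker(E\rightarrow T)\otimes\OO(tj)$ has trivial determinant. As a sheaf on the surface, $T$ has $c_1=t\Gamma$ and $\mathrm{ch}_2=\deg T-t\Gamma^2/2$. Therefore
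\begin{equation}\label{eqn:elem}
\Delta(E')=\Delta_0-t(\ell-t)\Gamma^2+2\ell\deg T.
\end{equation}

\begin{lemma}\label{lem:stable}
A minimal sheaf is stable on every smooth curve $\Gamma\in|j\ell H|$, for every $j\geq1$.
\end{lemma}

\begin{proof}
We have $\Delta(E')\geq\Delta_0$ in (\ref{eqn:elem}). So $\deg T>0$ whenever $0<t<\ell$.
\end{proof}

From now on, fix a smooth curve $C\in|\ell H|$, of genus $g_C$, and put $L=\OO(C)$.

\begin{theorem}\label{thm:disc}
We have $\Delta_0\leq(\ell^2-1)\chi(\OO_X)+\ell^2(g_C-1)+1\leq\poly(D\ell)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stable}, restriction maps $M(\Delta_0)$ to the moduli space of stable bundles of rank $\ell$ and degree zero on $C$. That space has dimension $\ell^2(g_C-1)+1$. By Theorem~\ref{thm:known}(iii), it suffices to show that the fibres of this map are finite. We adapt an argument from \cite{OG}.

Suppose that a fibre is infinite. Then there are a smooth projective connected curve $B$ and a nonconstant family $\mathscr{E}$ of minimal sheaves over $B$, all isomorphic on $C$. Let $E=\mathscr{E}_{b_0}$ be one of them. Stable bundles are simple, so the spaces $\Hom(E|_C,\mathscr{E}_b|_C)$ form a line bundle on $B$. Twist $\mathscr{E}$ by its inverse. We obtain an isomorphism $\phi_1$ from the constant family $E$ to $\mathscr{E}$ over $C\times B$.

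Suppose that $\phi_1$ has been extended to $\phi_n$ over the thickening $nC\times B$. By stability,
\begin{equation}\label{eqn:van}
\HH^0\big(C,\sEnd(E)\otimes L^{-i}\big)=0\qquad(i\geq1).
\end{equation}
Hence, by the K\"unneth formula, the obstruction to a further extension lies in
$$
\HH^1\big(C\times B,\ \sEnd(E)\otimes L^{-n}\big)=\HH^1\big(C,\sEnd(E)\otimes L^{-n}\big).
$$
It can therefore be computed on the fibre over $b_0$. There $\phi_n$ is an endomorphism of $E|_{nC}$. By (\ref{eqn:van}) it is a scalar, so it extends. Thus $\phi_n$ exists for all $n$.

Fix $b\in B$. For large $n$ we have $\HH^1(\Xb,\sHom(E,\mathscr{E}_b)\otimes L^{-n})=0$, so $\phi_n$ lifts to a map $E\rightarrow\mathscr{E}_b$. Its determinant is a nonzero constant, so it is an isomorphism. The family is then constant, a contradiction.
\end{proof}

The next lemma is Mumford's regularity argument \cite[Lecture 14]{Mum66}. We include it to record the bounds.

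\begin{lemma}\label{lem:reg}
Let $b\geq1$, and let $G$ be a vector bundle of rank $\ell^2$ on $\Xb$ with trivial determinant and $c_2(G)\leq b$. Suppose that
$$
\HH^0(C,G\otimes L^{-j})=\HH^1(C,G\otimes L^j)=0\qquad\text{for all }j\geq b.
$$
Then $G$ is $\poly(D\ell b)$-regular with respect to $L$.
\end{lemma}

\begin{proof}
Write $G_j=G\otimes L^j$, and use the sequences $0\rightarrow G_{j-1}\rightarrow G_j\rightarrow G_j|_C\rightarrow0$. They give $\HH^2(G_j)=0$ for $j\geq b-1$, and $h^0(G_b)\leq2b\,\chi(G_b|_C)$. Since $\chi(G_b)=\ell^2\chi(L^b)-c_2(G)$, we obtain $h^1(G_b)\leq\poly(D\ell b)$.

For $j>b$, the map $\HH^1(G_{j-1})\rightarrow\HH^1(G_j)$ is surjective. If it is bijective, then $\HH^0(G_j)\rightarrow\HH^0(G_j|_C)$ is surjective. As $G|_C$ is $(b+1)$-regular, the same then holds for all larger $j$. In that case $h^1$ is constant from there on, hence zero. So $h^1(G_j)$ decreases strictly until it vanishes.
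\end{proof}

Let $E$ and $E'$ be minimal. The bundle $\sHom(E,E')$ has $c_2=\Delta_0$. By Lemma~\ref{lem:stable} and Serre duality on $C$, it satisfies the hypotheses of Lemma~\ref{lem:reg} with $b\leq\poly(D\ell)$. Moreover,
$$
h^0\big(\sEnd(E)\otimes K_X\big)\leq\sum_{j\geq0}h^0\big(C,\sEnd(E)\otimes K_X\otimes L^{-j}\big).
$$
The terms vanish once $jC^2>K_X\cdot C$, and each is at most $h^0(C,\sEnd(E)\otimes K_C)=\ell^2(g_C-1)+1$. We may therefore fix integers $w\geq1$ and $m\geq2$, both at most $\poly(D\ell)$, such that for all minimal $E$ and $E'$
\begin{equation}\label{eqn:wm}
h^0\big(\sEnd(E)\otimes K_X\big)\leq w,\qquad\sHom(E,E')(m-2w)\ \text{ is globally generated.}
\end{equation}
The sections of $\sHom(E,E')(m)$ then generate all $1$-jets, and take arbitrary values at any $2w+1$ distinct points.

\begin{lemma}\label{lem:general}
Let $E$ and $E'$ be minimal. A general map $s:E(-m)\rightarrow E'$ has the following properties.
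\begin{itemize}
\item[(i)] Its determinant defines a smooth curve $\Gamma\in|m\ell H|$, along which $s$ has corank one.
\item[(ii)] No nonzero $\phi\in\Hom(E',E'\otimes K_X)_0$ preserves the hyperplane $\mathrm{im}\,s(x)$ for all $x\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the $1$-jet of $s$ at a point. Corank at least two is a condition of codimension four. Corank one together with a singular determinant is a condition of codimension three. Both exceed $\dim X$, which proves (i).

Suppose that $\phi$ preserves all the hyperplanes. Since $\Gamma$ is reduced, $\phi$ maps the image of $s$ into its twist by $K_X$. So $\phi s=s\psi$ for some $\psi\in\Hom(E,E\otimes K_X)$.

Now fix a pair $(\phi,\psi)$ with $\phi$ nonzero and traceless. At a point $x$ with $\phi(x)\neq0$, the matrix $\phi(x)$ is not scalar, because $\ell\neq p$. The linear map $u\mapsto\phi(x)u-u\psi(x)$ is therefore nonzero. Using $2w+1$ such points, we see that the condition $\phi s=s\psi$ has codimension at least $2w+1$ in the space of all $s$. By (\ref{eqn:wm}), the pairs $(\phi,\psi)$ form a family of dimension at most $2w$. This proves (ii).
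\end{proof}

\subsection{The canonical component}
The components of $M(\Delta_0)$ may be numerous, and may be permuted by the Galois group. We now show that they all lead to one component of a larger moduli space.

Let $g_\Gamma$ be the genus of a smooth curve $\Gamma\in|m\ell H|$, and put
$$
\nu:=w+2g_\Gamma,\qquad\Delta_1:=\Delta_0+2\ell\nu\leq\poly(D\ell).
$$
For minimal $E'$, let $\mathcal{T}(E')\subset M(\Delta_1)$ be the set of subsheaves obtained by choosing $\nu$ distinct points, and requiring sections to lie in a chosen hyperplane at each. This set is irreducible, being the image of an open subset of $\PP(E')^\nu$.

\begin{theorem}\label{thm:component}
There is a component $\mathcal{M}$ of $M(\Delta_1)$ such that, for every minimal $E'$, it is the only component containing $\mathcal{T}(E')$. A general $F\in\mathcal{M}$ is locally free, and $\sEnd(F)$ is $\rho$-regular with respect to $L$, where $\rho\leq\poly(D\ell)$.
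\end{theorem}

\begin{proof}
\emph{A second family.} Let $E$ be minimal. For a smooth $\Gamma\in|m\ell H|$ and an invertible subsheaf $S\subset E|_\Gamma$, put
$$
F(\Gamma,S):=\ker\big(E\rightarrow E|_\Gamma/S\big)\otimes\OO((\ell-1)m).
$$
This is a torsion-free sheaf with trivial determinant, and
\begin{equation}\label{eqn:sandwich}
E(-m)\subset F(\Gamma,S)\subset E((\ell-1)m).
\end{equation}
It is locally free if $S$ is a subbundle. Put $\nu_0=(\ell-1)\Gamma^2/(2\ell)$. By (\ref{eqn:elem}), the discriminant is $\Delta_0$ if $\deg S=-\nu_0$, and $\Delta_1$ if $\deg S=-\nu_0-\nu$. Let $\mathcal{S}(E)\subset M(\Delta_1)$ be the set of all $F(\Gamma,S)$ with $\deg S=-\nu_0-\nu$.

We claim that $\mathcal{S}(E)$ is irreducible. Pairs consisting of a smooth $\Gamma$ and a twisted line bundle $S$ of this degree form a smooth irreducible stack. Indeed, \'etale locally on the space of curves it is a relative Picard stack of fixed degree. By Lemma~\ref{lem:stable}, the bundle $E|_\Gamma\otimes S^{-1}$ is stable, and its slope is at least $2g_\Gamma$. So it has no $\HH^1$ and is globally generated. The nonzero maps $S\rightarrow E|_\Gamma$ therefore form the complement of the zero section in a vector bundle over this stack. The sheaves $F(\Gamma,S)$ form a flat family over it, with determinant pulled back from the base. This proves the claim. Since $\ell\geq2$, a general map vanishes nowhere, so $\mathcal{S}(E)$ contains locally free sheaves.

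\emph{The families meet at a smooth point.} Let $E$ and $E'$ be any two minimal sheaves. Choose $s$ and $\Gamma$ as in Lemma~\ref{lem:general}. The cokernel of $s$ is a line bundle on $\Gamma$, so
$$
E(-m)\subset E'\subset E(-m)(\Gamma)=E((\ell-1)m).
$$
Thus $E'=F(\Gamma,S')$ for a line bundle $S'$, necessarily of degree $-\nu_0$.

By Lemma~\ref{lem:general}(ii), and because $\nu\geq w$, we can choose distinct points $x_1,\ldots,x_\nu\in\Gamma$ such that no nonzero element of $\Hom(E',E'\otimes K_X)_0$ preserves all the hyperplanes $\mathrm{im}\,s(x_i)$. Put
$$
F:=F\big(\Gamma,S'(-x_1-\cdots-x_\nu)\big).
$$
This is the subsheaf of $E'$ defined by those hyperplanes, so $F\in\mathcal{S}(E)\cap\mathcal{T}(E')$. A map $F\rightarrow F\otimes K_X$ extends to the double dual $E'$ and preserves the hyperplanes. Hence $\Hom(F,F\otimes K_X)_0=0$, and $M(\Delta_1)$ is smooth at $F$.

An irreducible set containing a smooth point lies in exactly one component. So $\mathcal{S}(E)$ and $\mathcal{T}(E')$ each lie in exactly one component, and it is the same one. As $E$ and $E'$ were chosen independently, this component $\mathcal{M}$ depends on neither.

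\emph{Regularity.} Local freeness and $\rho$-regularity are open conditions, so it suffices to treat one locally free $F=F(\Gamma,S)$ in $\mathcal{S}(E)$. By (\ref{eqn:sandwich}) there are maps
$$
\sEnd(E)\otimes L^{-m}\longrightarrow\sEnd(F)\longrightarrow\sEnd(E)\otimes L^m
$$
that are isomorphisms away from $\Gamma$. As $m\geq2$, we have $C\neq\Gamma$, so on $C$ they are injective with finite cokernels. By Lemma~\ref{lem:stable}, the hypotheses of Lemma~\ref{lem:reg} then hold for $\sEnd(F)$ with $b\leq\poly(D\ell)$.
\end{proof}

\subsection{Descent to a finite field}\label{subsec:descent}
The degree of a closed subset of affine space will mean the sum of the degrees of its components. We use the following estimates \cite[\S2 and Theorem 7.1]{CM}. A closed set of dimension $n$ and degree $\theta$ has at most $\theta Q^n$ points over $\F_Q$. If it is geometrically irreducible and defined over $\F_Q$, and $Q>2(n+1)\theta^2$, then its number of points differs from $Q^n$ by at most $\theta^2Q^{n-1/2}+5\theta^{13/3}Q^{n-1}$.

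\begin{theorem}\label{thm:small}
Let $\F_Q/\F_q$ be a finite extension with $\log Q\geq\poly(D\ell)$. Suppose that $\alpha\in\HH^2(\Xb,\mu_\ell)$ is fixed by $\mathrm{Gal}(k/\F_Q)$ and has nonzero image in $\Br(\Xb)$. Then there is a presentation over $\F_Q$, of height $h\leq\poly(D\ell)$, of an Azumaya algebra of degree $\ell$ whose class maps to $\alpha$.
\end{theorem}

\begin{proof}
Take $h=\ell\rho$, after enlarging $\rho$ so that all sections in Definition~\ref{def:pres} are forms. The data of a presentation range over an affine space $\A^J$ defined over $\F_q$, with $J\leq\poly(D\ell)$. Let $Y'\subset\A^J$ be the closed set defined by (P1). Let $Y\subset Y'$ be the subset where (P2) also holds. It is open in $Y'$, because $X$ is proper.

By the B\'ezout inequality, $\deg Y'\leq r^J$. The set $Y'\setminus Y$ is the projection of the set of pairs $(y,x)\in Y'\times X$ at which (P2) fails. On each standard affine chart of $\PP^5$, the latter is a union of four locally closed sets defined by polynomials of degree $\poly(D\ell)$. Linear projections do not increase degrees. So both $Y'$ and $Y'\setminus Y$ have degree at most $2^{\poly(D\ell)}$.

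Let $\mathcal{M}^\circ$ be the set of $F\in\mathcal{M}$ that lie on no other component, are locally free, and have $\rho$-regular $\sEnd(F)$. It is a nonempty irreducible open subset of $M(\Delta_1)$. Let $Y_0\subset Y(k)$ be the set of presentations of the algebras $\sEnd(F)$ with $F\in\mathcal{M}^\circ$. We establish three properties of $Y_0$.

\emph{It is nonempty and irreducible.} For $F\in\mathcal{M}^\circ$, the sheaf $\sEnd(F)(h)$ is globally generated and has no higher cohomology. So the triples $(s_1,s_2,s_3)$ of Lemma~\ref{lem:pres} form a nonempty open part of a vector bundle over the gerbe above $\mathcal{M}^\circ$. The trivialisations of the determinant form a $\mathbb{G}_m$-torsor over that. The resulting stack is irreducible, and by Lemma~\ref{lem:pres} its image is $Y_0$.

\emph{It is open in $Y$.} Let $y\in Y_0$ present $\sEnd(F)$, and let $\mathscr{A}$ be the tautological algebra on $\Xb\times\overline{Y}$. By proper base change, $\cl(\mathscr{A})$ agrees with the pullback of $\alpha$ over an \'etale neighbourhood of $y$. Over this neighbourhood we have $\mathscr{A}=\sEnd(\mathscr{F})$, for a family $\mathscr{F}$ of twisted bundles with trivial determinant. The sheaves $\mathscr{F}_y$ and $F$ differ by an $\ell$-torsion line bundle, so after twisting we may assume that $\mathscr{F}_y\simeq F$. Since $\mathcal{M}^\circ$ is open, the nearby members of $\mathscr{F}$ lie in it as well.

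\emph{It is stable under $\mathrm{Gal}(k/\F_Q)$.} The conjugate of the gerbe by the Frobenius of $\F_Q$ is isomorphic to the gerbe itself. A choice of isomorphism gives a semilinear automorphism of each $M(\Delta)$, which induces the usual conjugation on endomorphism algebras. It permutes the sets $\mathcal{T}(E')$. By Theorem~\ref{thm:component}, it preserves $\mathcal{M}$, and hence $\mathcal{M}^\circ$.

The closure $Y_1$ of $Y_0$ in $\A^J$ is therefore a geometric component of $Y'$ that is defined over $\F_Q$. Its closed subset $Y_1\setminus Y$ has smaller dimension, and both have degree at most $2^{\poly(D\ell)}$. By the estimates above, $Y_1\cap Y$ has an $\F_Q$-point. The geometric class of the algebra is constant on the connected set $Y_1\cap Y$, so it equals $\alpha$ at this point.
\end{proof}

\section{Main theorem}\label{sec:main}
We first certify divisors of $P_n$, then count points on suitable nice surfaces, and finally reduce the general case to these. A branch of an algorithm aborts whenever a guess fails to have the stated properties.

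\subsection{Divisors of the characteristic polynomial}
Let $X\subset\PP^5$ be nice, of dimension $n\in\{1,2\}$ and degree $\leq D$. Table~\ref{tab:dict} defines \emph{explicit classes} in $\HH^n(X_Q,\mu_\ell)$ and \emph{tests}, which are linear forms on this group.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Curve} & \textbf{Surface}\\
\hline
Explicit class & Kummer function & Presentation of an algebra\\
\hline
Test & Divisor & Nice curve with a Kummer function\\
\hline
Evaluation & Formula (\ref{eqn:tate}) & Algorithm~\ref{algo:pair}\\
\hline
\end{tabular}
\medskip
\caption{Classes and tests}\label{tab:dict}
\end{table}

Theorem~\ref{thm:small} does not cover the classes of line bundles. We shall write these as differences of classes that it does cover. For this purpose, call a surface $X$ \emph{admissible} if it satisfies the hypotheses of Section~\ref{subsec:pencil}, and has a surjective morphism over $\F_q$, of degree $\leq D$, to a product $E_1\times E_2$ of ordinary elliptic curves.

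For a polynomial $G$, let $\|G\|$ be the sum of the absolute values of its coefficients.

\begin{algorithm}[ht]
\caption{\texttt{Certifying a divisor of} $P_n$}\label{algo:div}
\begin{itemize}
\item \textbf{Input:} A nice $X$ of dimension $n\in\{1,2\}$, its polynomial $\Psi$, and a positive integer $B$ with $\beta_n\leq B\leq\poly(D)$.
\item \textbf{Output:} A monic divisor $G$ of $P_n(X,T)$.
\end{itemize}
\begin{algorithmic}[1]
\STATE Guess $G=\prod_jG_j^{e_j}$ of degree $\leq B$, where the $G_j\in\Z[T]$ are distinct, monic and irreducible, with $\|G_j\|\leq(2q)^B$.
\STATE For each $j$, guess distinct primes $\ell\neq p$ whose product exceeds $(4q)^{2B^2}$. Perform Steps 3--5 for each pair $(j,\ell)$.
\STATE Guess $a\in\F_\ell$ with $G_j(a)=0$ and $\Psi(a)\neq0$. Guess an extension $\F_Q$ with $Q=q^m\equiv1\bmod\ell$.
\STATE Guess explicit classes $\xi_v\in\HH^n(X_Q,\mu_\ell)$ and tests $\lambda_u$.
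\STATE Evaluate $\lambda_u(\sigma^i\xi_v)$ for $0\leq i<m$, and deduce the matrix $\big(\lambda_u(\varepsilon_a(\Phi)\xi_v)\big)_{u,v}$. Abort if its rank is less than $e_j$.
\STATE Return $G$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:div}
Every output of Algorithm~\ref{algo:div} divides $P_n$. If $X$ is a curve or an admissible surface, then some branch returns $P_n$. On that branch all the numbers $\ell$ and $m$, and the total length of the guesses, are at most $\poly(D\log q)$.
\end{theorem}

\begin{proof}
\emph{Soundness.} Step 5 shows that $\dim\HH^n(X_Q,\mu_\ell)_a\geq e_j$. By Lemma~\ref{lem:eigen}, $(T-a)^{e_j}$ divides $P_n$ modulo $\ell$. Suppose that the exact multiplicity $i$ of $G_j$ in $P_n$ is less than $e_j$, and put $P^{[i]}=P_n^{(i)}/i!\in\Z[T]$. Then $\mathrm{Res}(G_j,P^{[i]})\neq0$. Since $\|P^{[i]}\|\leq(4q)^B$, this resultant is at most $(4q)^{2B^2}$ in absolute value. But modulo each prime chosen for $j$, the two polynomials have the common root $a$. So the product of these primes divides the resultant, which is impossible.

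\emph{Choice of primes.} Guess the true factorisation of $P_n$. For each $j$, discard the prime $p$, the primes $\ell\leq\max(B,D)$, and the prime divisors of the nonzero integer $\mathrm{Res}(G_j,\Psi)$. If $n=2$, also discard the divisors of the integer $R$ of Lemma~\ref{lem:tests}. This removes at most $\poly(D\log q)$ primes. By Lemma~\ref{lem:primes}, there remain more than $2B^2\log_2(4q)$ primes $\ell\leq\poly(D\log q)$ modulo which $G_j$ has a root $a$. For these, $\Psi(a)\neq0$.

Take $m$ divisible by $\ell(\ell-1)$, and large enough that $\log Q\geq\poly(D\ell)$. By the Weil bound, all the curves used below then have $\F_Q$-points. By Lemma~\ref{lem:eigen},
$$
V_a:=\HH^n(X_Q,\mu_\ell)_a\simeq\HH^n(\Xb,\mu_\ell)_a
$$
has dimension at least $e_j$. It suffices to find small explicit classes whose projections span $V_a$, and small tests that span its dual. For $n=1$, both are provided by Section~\ref{subsec:curve}.

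\emph{Choice of classes for $n=2$.} The surface $\overline{E}_1\times\overline{E}_2$ has Picard number at most $4$, while its $\HH^2(\mu_\ell)$ has dimension $6$. So it carries a class with nonzero Brauer image. Let $\eta$ be the pullback of this class to $\Xb$. Its Brauer image is still nonzero, by corestriction, since $\ell$ exceeds the degree of the morphism. Its Galois orbit has at most $\ell^6$ elements. Multiply $m$ by the size of this orbit, so that $\eta$ is fixed over $\F_Q$.

For each $\alpha$ in a basis of $\HH^2(\Xb,\mu_\ell)_a$, either $\alpha$ or $\alpha+\eta$ has nonzero Brauer image. Apply Theorem~\ref{thm:small} to these classes and to $\eta$. We obtain at most $B+1$ presentations of height $\poly(D\ell)$, and the projections of their classes span $V_a$.

\emph{Choice of tests for $n=2$.} By Lemma~\ref{lem:tests}, each nonzero element of $V_a$ is nonzero on some member $X_t$ of the pencil. It therefore pairs nontrivially with a Kummer function on $X_t$. So at most $B$ such tests span the dual of $V_a$. They are small by Section~\ref{subsec:curve}, and the guesses needed to evaluate them are small by Lemma~\ref{lem:pair}.
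\end{proof}

For a nice curve, we compute the genus $g$ from the Hilbert polynomial, and abort unless $\deg G=2g$. This gives a certifying algorithm for $P_1$, and hence for the number of points.

\subsection{Nice surfaces}
For a surface we do not know $\beta_2$ in advance. We obtain a multiple of $P_1$ and a divisor of $P_2$, and compare their degrees with the Euler characteristic.

\begin{algorithm}[ht]
\caption{\texttt{Counting points on a nice surface}}\label{algo:nice}
\begin{itemize}
\item \textbf{Input:} A nice surface $X\subset\PP^5$ over $\F_q$, with $p$ odd.
\item \textbf{Output:} The number $\#X(\F_q)$.
\end{itemize}
\begin{algorithmic}[1]
\STATE Guess a Lefschetz pencil of cubic sections. Compute $g$, $\#\mathcal{Z}$, and $e(X)$ by (\ref{eqn:euler}).
\STATE Guess $t_0,\ldots,t_{2g}\in U(\F_q)$. Certify the polynomials $P_1(X_{t_i},T)$, and let $G'$ be their greatest common divisor.
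\STATE Form $\Psi$ as in (\ref{eqn:psi}), with $C_0=X_{t_0}$. Run Algorithm~\ref{algo:div} on $X$ with $B=e(X)+4g$, obtaining $G$.
\STATE Abort unless $2-2\deg G'+\deg G=e(X)$.
\STATE Return $1-(1+q)\tau'+\tau+q^2$, where $\tau'$ and $\tau$ are the sums of the roots of $G'$ and $G$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:nice}
Algorithm~\ref{algo:nice} is sound. If $X$ is admissible, then it succeeds with guesses of length $\poly(D\log q)$.
\end{theorem}

\begin{proof}
We have $P_1\mid G'$ by the weak Lefschetz theorem, and $G\mid P_2$ by Theorem~\ref{thm:div}. Step 4 says that
$$
(\beta_2-\deg G)+2(\deg G'-\beta_1)=0.
$$
Both terms are nonnegative, so $G=P_2$ and $G'=P_1$. The roots of $P_3$ are $q$ times those of $P_1$, so Step 5 is the trace formula. Completeness follows from Lemma~\ref{lem:gcd} and Theorem~\ref{thm:div}.
\end{proof}

\subsection{The general case}
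In Algorithm~\ref{algo:main}, an \emph{error term} is a signed sum of point counts of constructible sets of dimension less than $n$. Subsets of projective space are split into their standard affine pieces.

\begin{algorithm}[ht]
\caption{\texttt{Counting points in dimension at most two}}\label{algo:main}
\begin{itemize}
\item \textbf{Input:} A constructible subset $V$ of affine space over $\F_q$, of dimension $n\leq2$, with $p$ odd.
\item \textbf{Output:} The number $\#V(\F_q)$.
\end{itemize}
\begin{algorithmic}[1]
\STATE If $V$ is finite, solve its equations and return the count.
\STATE Write $\#V(\F_q)$ as $\sum_S\#S(\F_q)$ plus an error term, where $S$ runs over the geometrically irreducible $n$-dimensional components of the closure of $V$.
\STATE If $n=2$, guess a nonsquare $\epsilon\in\F_q$ and a cubic $\gamma\in\F_q[T]$. For each $S$, guess two coordinates $x,y$, and form the four covers
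$$
S_{c,c'}:\quad u^2=c\,\gamma(x),\quad v^2=c'\gamma(y)\qquad(c,c'\in\{1,\epsilon\}).
$$
Replace $\#S(\F_q)$ by $\frac14\sum\#S_{c,c'}(\F_q)$, and apply Step 2 to each cover.
\STATE For each resulting variety $S$, guess a nice $X\subset\PP^5$ of dimension $n$, and a map $\varphi=(\varphi_i/\varphi_0)_i$ from $X\setminus\{\varphi_0=0\}$ to $S$, given by forms of equal degree.
\STATE Compute the set $S^\circ\subset S$ of points with exactly one geometric preimage, and put $X^\circ=\varphi^{-1}(S^\circ)$. Abort unless $S\setminus S^\circ$ and $X\setminus X^\circ$ have dimension less than $n$. Write $\#S(\F_q)$ as $\#X(\F_q)$ plus an error term.
\STATE Certify each $\#X(\F_q)$ by Algorithm~\ref{algo:div} or~\ref{algo:nice}, and the error terms recursively. Return the total.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Fix $N$. There is a certifying algorithm that, given a closed subscheme $X$ of $\A^N$ or $\PP^N$ over $\F_q$, of dimension at most two and defined by $s$ polynomials of degree $\leq d$, returns $\#X(\F_q)$ and $Z(X/\F_q,T)$ in time
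$$
\poly(sd\log q).
$$
\end{theorem}

\begin{proof}
We may assume that $X$ is affine and $d\geq2$. Let $c_0$ be a large constant depending on $N$. By Appendix~\ref{app:rec}, it suffices to certify $\#X(\F_q)$ when $p>d^{c_0}$ and $\log q>d^{c_0}$. We use Algorithm~\ref{algo:main}.

\emph{Soundness.} A rational point that lies on exactly one geometric component lies on a component defined over $\F_q$. The other rational points lie in the intersections of distinct components, which have smaller dimension. This justifies Step 2. For any $z\in\F_q$, the equations $u^2=z$ and $u^2=\epsilon z$ have two solutions in total, which justifies Step 3. In Step 5, $\varphi$ is a bijection $X^\circ(k)\rightarrow S^\circ(k)$ commuting with Frobenius, so it is a bijection on $\F_q$-points. Step 6 is sound by Theorems~\ref{thm:div} and~\ref{thm:nice}.

\emph{Completeness.} In Step 3, choose $\gamma$ so that $u^2=\gamma(x)$ is an ordinary elliptic curve. Choose $x$ and $y$ algebraically independent on $S$. Each $S_{c,c'}$ is finite and flat over $S$. So each of its components maps dominantly to a product of two ordinary elliptic curves, with degree $\poly(d)$.

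In Step 4, take the model given by Theorem~\ref{thm:model}. If it is a surface, its rational map to the product of elliptic curves is a morphism, because the source is smooth and the target is an abelian variety. The recursion has depth at most three. Hence all varieties that occur have degree $\poly(d)$ and lie in spaces of bounded dimension. For $c_0$ large enough, the hypotheses of Theorem~\ref{thm:model} therefore hold throughout, and all the nice surfaces are admissible. So Step 6 succeeds.

All guesses on this branch have length $\poly(sd\log q)$, and by Section~\ref{sec:comp} it takes polynomial time. We abort any branch that exceeds this time bound.
\end{proof}

\section{Complexity analyses}\label{sec:comp}
The lengths of the guesses were bounded above. It remains to bound the time needed to check them. We regard $\ell$ and $m$ as written in unary, and all polynomials as written densely.

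\subsection{Algorithms of Section~\ref{sec:sub}}

\begin{lemma}\label{lem:comp1}
Checking a presentation, and running Algorithm~\ref{algo:pair}, take time polynomial in the length of the input and the guesses.
\end{lemma}

\begin{proof}
\hfill
\begin{itemize}
\item Condition (P1) consists of $\poly(\ell)$ identities between forms on $X$. For (P2), we check that the $\delta_i$ have no common zero, and that a determinant of size $\ell^4$ has no zero on $X_i$. All of this takes place in six variables, so Section~\ref{subsec:elim} applies.
\item Steps 1 and 2 are linear algebra over $\F_Q(C)$.
\item For Step 3, fix one nonzero maximal minor of the coordinate matrix of the $v_i$ in each chart. The support of $\Delta$ lies among the zeros of these minors and the poles of the entries. At each such point, Gaussian elimination with pivots of least valuation gives the least valuation of a maximal minor. This is the multiplicity in $\Delta$. The exterior power is never written out.
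\item Step 4 is formula (\ref{eqn:tate}).\qedhere
\end{itemize}
\end{proof}

\subsection{Algorithms of Section~\ref{sec:main}}

\begin{lemma}
Algorithms~\ref{algo:div}, \ref{algo:nice} and~\ref{algo:main} take time polynomial in the length of the input and the guesses.
\end{lemma}

\begin{proof}
\hfill
\begin{itemize}
\item In Algorithm~\ref{algo:div}, irreducibility over $\Z$ is checked by \cite{LLL}. Classes and tests are checked and evaluated by Section~\ref{subsec:elim} and Lemma~\ref{lem:comp1}. The idempotent $\varepsilon_a$ comes from the Euclidean algorithm in $\F_\ell[T]$.
\item In Algorithm~\ref{algo:nice}, Step 1 is elimination in a bounded number of variables. The rest consists of $2g+2$ calls to Algorithm~\ref{algo:div} and arithmetic in $\Z[T]$.
\item In Algorithm~\ref{algo:main}, Steps 1--5 are covered by Section~\ref{subsec:elim}. They produce polynomially many subproblems of polynomial size, and the recursion has bounded depth.\qedhere
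\end{itemize}
\end{proof}

\section{Conclusion}
Point counts on curves and surfaces have short proofs, whatever the degree and the characteristic. So the exponential dependence on the degree in the known $\ell$-adic algorithms cannot be explained by $\mathrm{NP}$-hardness, unless $\mathrm{NP}=\mathrm{coNP}$.

Two problems remain open here. We do not know how to \emph{find} the certificates for surfaces efficiently, even with a quantum computer. The rational point in Theorem~\ref{thm:small} comes from a counting argument on a variety of exponential degree. We also do not treat dimension three or more. The reduction to roots modulo small primes applies in any dimension, but we know no objects of polynomial size that represent classes in $\HH^3$.

\appendix

\section{Recovering zeta}\label{app:rec}
We show that it suffices to count points over large fields of large characteristic. Let $X\subset\A^N$ be defined by $f_1,\ldots,f_s$ of degree $\leq d$, and let $c_0$ be a constant.

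By the trace formula and (B1), the sequence $\#X(\F_{q^j})$ is a signed sum of at most $B\leq\poly(d)$ geometric progressions with nonzero ratios. So any $2B$ consecutive terms determine its minimal linear recurrence, by linear algebra over $\Q$, and this recurrence can be run backwards. The first $2B$ terms then determine the rational function $Z(X/\F_q,T)$. We may therefore use only extensions of degree $j\leq\poly(d)$ with $\log q^j>d^{c_0}$.

If $p\leq d^{c_0}$, no certificate is needed. Choose a basis $\omega_1,\ldots,\omega_s$ of $\F_{q^s}/\F_q$. The norm of $\sum_i\omega_if_i$ is a single polynomial over $\F_q$, of degree $\leq sd$, whose set of $\F_q$-zeros is $X(\F_q)$. The algorithm of Lauder and Wan \cite{LW} counts these zeros deterministically in time $\poly(psd\log q)$.

\section{Primes of degree one}\label{app:primes}
This appendix contains our only use of analytic number theory.

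\begin{theorem}[Cureton--Thorner]\label{thm:qrh}
For every number field $K$, the Dedekind zeta function $\zeta_K(z)$ has no zero with $\mathrm{Re}\,z>31/32$.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{CT}, or the main theorem of \cite{Liu}.
\end{proof}

\begin{lemma}\label{lem:primes}
Let $G\in\Z[T]$ be monic and irreducible of degree $b$, with all roots of absolute value $\leq q$. For every $J\geq1$, there are at least $J$ primes $\ell\leq\poly(Jb\log q)$ modulo which $G$ has a root.
\end{lemma}

\begin{proof}
Let $K=\Q[T]/(G)$. Its discriminant satisfies $\log|d_K|\leq b^2\log(2q)$. By \cite[Lemmas 5.4 and 5.6]{LO} and Theorem~\ref{thm:qrh}, for $\mathrm{Re}\,z\geq63/64$ we have
$$
\frac{\zeta_K'}{\zeta_K}(z)+\frac1{z-1}\ll\log|d_K|+b\log(|\mathrm{Im}\,z|+2),
$$
with an absolute implied constant. Integrate $-\frac{\zeta_K'}{\zeta_K}(z)\frac{x^z}{z(z+1)}$ along $\mathrm{Re}\,z=2$, and move the line to $\mathrm{Re}\,z=63/64$. This gives
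$$
\sum_{\mathrm{N}\mathfrak{a}\leq x}\Lambda_K(\mathfrak{a})\Big(1-\frac{\mathrm{N}\mathfrak{a}}{x}\Big)=\frac x2+O\big(x^{63/64}(\log|d_K|+b)\big).
$$
The ideals whose norm is not prime contribute $O(b\sqrt x\log x)$. Those of norm equal to a given prime $\ell$ contribute at most $b\log x$. So for $x\geq\poly(b\log q)$, at least $x/(4b\log x)$ primes $\ell\leq x$ lie below a prime of $K$ of degree one. Reducing $T$ modulo that prime gives a root of $G$ in $\F_\ell$.
\end{proof}

\section{Smooth models}\label{app:model}
We need smooth models of polynomial degree. They come from Jung's classical method of resolution, with the degrees recorded. We use the effective Matsusaka theorem of Di Cerbo and Fanelli \cite[Theorem 1.2]{DCF} in the following form: if $H_0$ is an ample divisor on a smooth projective surface in positive characteristic, then $jH_0$ is very ample for all $j$ exceeding a fixed polynomial in $H_0^2$ and $|K\cdot H_0|$.

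\begin{theorem}\label{thm:model}
Let $S\subset\PP^N$ be a geometrically integral curve or surface of degree $d$ over $\F_q$. Assume that $p>d$ and $q\geq\poly(d)$. Then there are a nice $X\subset\PP^5$ of degree $\poly(d)$ and a birational morphism $X\rightarrow S$, both over $\F_q$. On a dense open set, the morphism is given by forms of degree $\poly(d)$.
\end{theorem}

\begin{proof}
\emph{Reduction to a very ample divisor.} Suppose that we have a resolution $X\rightarrow S$ and a very ample divisor $H$, both over $\F_q$. Let $L$ be the pullback of the hyperplane class of $S$. Suppose also that the degrees of $X$ and $L$ with respect to $H$ are $\poly(d)$.

The secant variety of $X$ has dimension at most five and degree $\poly(d)$. So we can project repeatedly from rational points outside it, and embed $X$ in $\PP^5$. Each component of a divisor in $|L|$ lies on a hypersurface of at most the same degree that does not contain $X$. Hence $jH-L$ has a nonzero section for all $j\geq\poly(d)$. Multiplying the coordinates of $S$ by such a section gives the required forms, by (B2).

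For a curve, take the normalisation and $H=(2g+1)L$, where $g\leq d^2$ is its genus. From now on, $S$ is a surface.

\emph{The branch curve.} Choose a finite linear projection $S\rightarrow\PP^2$ over $\F_q$. It has degree $d<p$, so it is separable, and its Galois closure has degree prime to $p$. Let $B$ be the reduced branch curve of the normalisation of $S$. The preimage of a general line in the normalisation is a smooth curve of genus at most $d^2$. So $b:=\deg B\leq4d^2$, by Riemann--Hurwitz.

Repeatedly blow up all points at which the strict transform of $B$ is singular, or does not cross the exceptional locus normally. This process is defined over $\F_q$. At most $b^2$ centres are singular points of the strict transform, since each lowers its arithmetic genus.

Let $x$ be a singular point of $B$, and let $\Lambda_x$ be a general line through $x$. At each stage, the total transform of $\Lambda_x$ has intersection number $b$ with the strict transform of $B$. This has two consequences. First, every centre lies on that strict transform, so every exceptional curve has multiplicity at most $b$ in the total transform of $\Lambda_x$. Second, a branch that has become smooth meets the reduced exceptional locus with multiplicity at most $b$. Unless it equals one, this multiplicity drops after at most two more blow-ups. There are at most $b^2$ branches at singular points, so the total number of blow-ups is $\poly(d)$.

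\emph{The resolution.} Normalise the blown-up plane in the function field of $S$. By Abhyankar's lemma, the result is singular only above crossing points of the total transform of $B$. There it is \'etale locally the toric surface attached to the first quadrant and a sublattice of $\Z^2$ of index $e\leq d$. The rays of its minimal resolution are generated by lattice points in the triangle with vertices $(0,0)$, $(e,0)$ and $(0,e)$.

Let $X$ be the minimal resolution of this normal surface. It is defined over $\F_q$. Let $f:X\rightarrow\PP^2$ be the induced map, and let $E_1,\ldots,E_n$ be the curves on $\Xb$ that it contracts. Their intersection matrix is negative definite. By the description above, $n$ and $\mu:=1+\sum_{i\neq j}E_i\cdot E_j$ are at most $\poly(d)$. Moreover, the exceptional part $A_0=\sum_i z_iE_i$ of $\sum_xf^*\Lambda_x$ satisfies
$$
1\leq z_i\leq z\leq\poly(d),\qquad A_0\cdot E_i\leq0 .
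$$

\emph{A relatively ample divisor.} Let $Y=\sum_iy_iz_iE_i$ be the $\Q$-divisor with $Y\cdot E_i=-1$ for all $i$. By negative definiteness it is unique and effective, and so it is Galois invariant. Expanding the square gives
$$
\sum_iy_iz_i=-Y^2=\sum_{i<j}z_iz_j(E_i\cdot E_j)(y_i-y_j)^2+\sum_iz_i(-A_0\cdot E_i)\,y_i^2 .
$$
The nonzero coefficients on the right are positive integers. Every connected component of the exceptional locus contains a curve with $A_0\cdot E_i<0$. Apply the Cauchy--Schwarz inequality along a chain ending at such a curve. For $y=\max y_i$ we obtain $y^2\leq n(-Y^2)\leq n^2zy$, so $y\leq n^2z$.

The integral divisor $A:=\lceil\mu Y\rceil$ is Galois invariant, and its coefficients are bounded by an integer $a\leq\poly(d)$. Rounding up raises each intersection number with an $E_i$ by at most $\mu-1$. Hence $A\cdot E_i<0$ for all $i$.

\emph{An ample divisor.} The divisor $A':=a\sum_xf^*\Lambda_x-A$ is effective and positive on each $E_i$. By moving the lines, we can arrange that it does not contain any given non-exceptional curve. So it is nef. By the Nakai criterion, $H_0:=L+A'$ is ample. It is linearly equivalent to $a'L-A$ for some $a'\leq\poly(d)$, so its class is defined over $\F_q$. We have $H_0^2\leq a'^2d$ and $H_0\cdot L=a'd$.

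By adjunction, $K_X\cdot L\leq2d^2$ and $K_X\cdot E_i\geq-1$, so $K_X\cdot H_0\leq\poly(d)$. By the cone theorem $K_X+3H_0$ is nef, so $K_X\cdot H_0\geq-3H_0^2$. The theorem of Di Cerbo and Fanelli now gives a very ample $H=jH_0$ with $j\leq\poly(d)$, as required.
\end{proof}

\end{document}
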